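\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, width=6in, height=9in, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Solitary Waves on Sheared Capillary Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady axisymmetric capillary jet without swirl, with arbitrary vorticity and a possibly overhanging surface, is a cylinder if it is asymptotic to a cylinder at one end and its speed is bounded away from zero. When the flow is allowed to reverse, we show that solitary waves exist. We also rule out axisymmetric solitary waves on Kelvin's hollow vortex.
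\end{abstract}
\maketitle

\section{Introduction}

A column of ideal liquid held together by surface tension carries many periodic travelling waves. Irrotational ones, some of them overhanging, were computed in \cite{VMS}, and global families with vorticity were constructed in \cite{EWW,OWW}. Solitary waves are known when a magnetic or electric field is applied, see for instance \cite{GN,GNS,WPV}. To our knowledge it has remained open whether shear can take the place of the field.

We answer this question for axisymmetric flows without swirl. Working in the frame of the wave, we first show that no such wave exists in the absence of stagnation. The terms used below are explained in Definitions~\ref{def: jet} and~\ref{def: asymptotic}.

\begin{theorem}\label{rigidity}
Let $(\Omega,\bu,p)$ be a jet with $\inf_\Omega|\bu|>0$ which is asymptotic to a cylindrical jet at one of its ends. Then it is that cylindrical jet.
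\end{theorem}

The vorticity in Theorem~\ref{rigidity} is arbitrary and the surface need not be a graph. No rate of convergence is assumed, and the other end is not required to converge. If a jet converges at both ends, its speed can only approach zero at a stagnation point or along a zero of the limiting profile. This gives the following restriction on wave speeds.

\begin{corollary}
If a solitary wave travels with speed $c$ along a cylindrical jet with velocity profile $U$, then either $c$ lies in the range of $U$ or the wave has a stagnation point.
\end{corollary}

Our second theorem shows that the lower bound on the speed cannot be removed. It provides solitary waves on every Hagen--Poiseuille jet whose shear is strong enough compared with the surface tension $\sigma$.

\begin{theorem}\label{existence}
Let $\gamma>\sqrt{8\sigma}$ and $c_0:=\frac14(\gamma-\sqrt{\gamma^2-8\sigma})$. For every $c>c_0$ sufficiently close to $c_0$ there is a solitary wave asymptotic to the cylindrical jet of radius $1$ with profile
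\[U(r)=c+\tfrac{\gamma}{2}(r^2-1).\]
Its surface is given by $r=1+\eta(x)$, where $\eta$ is even and, uniformly in $x$,
\[\eta(x)=-\frac{3\eps^2}{2\beta}\sech^2\Big(\frac{\eps x}{2\sqrt\delta}\Big)+O(\eps^{5/2}).\]
Here $\eps^2=\gamma c-2c^2-\sigma$, and the constants $\beta,\delta$, defined in \eqref{constants}, have positive limits as $c\to c_0$.
\end{theorem}

At $c=c_0$ we have $U(0)=-\sigma/(2c_0)<0<U(1)$, so these profiles change sign, as Theorem~\ref{rigidity} leads one to expect.

The closest earlier results concern planar flows. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} proved that there are no irrotational pure capillary solitary waves in finite depth. They point out that their conformal method does not accommodate variable vorticity, and that constant vorticity should produce solitary waves. Such waves were constructed by Hsiao, Liang, To and Zhang \cite{HLTZ}. In deep water, Hur \cite{Hur} and Ifrim and Tataru \cite{IT} excluded solitary gravity waves. The axisymmetric counterpart of deep water is the hollow vortex of Kelvin \cite{Kelvin}, in which the centrifugal force replaces gravity. Our method applies to it as well, see Definition~\ref{def: hollow}.

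\begin{theorem}\label{hollow}
A hollow vortex which is asymptotic to a cylinder at one of its ends is Kelvin's cylindrical vortex.
\end{theorem}

Theorems~\ref{rigidity} and~\ref{hollow} come from conservation of axial momentum. The momentum flux through a surface of revolution, measured relative to the cylindrical flow, is a subsolution of an elliptic equation and has explicit boundary values, see Lemma~\ref{lem: flux}. Along the way we obtain a sharp lower bound for the flow force of a jet, Proposition~\ref{prop: flow force}. It is the analogue of the lower bound conjectured by Benjamin and Lighthill \cite{BL} for planar gravity waves, for which see \cite{Lokharu}.

\begin{remark}
The idea of applying the maximum principle to a relative momentum flux is due to Kozlov, Lokharu and Wheeler \cite{KLW}, who treat planar unidirectional gravity waves in hodograph variables and conclude by an asymptotic analysis. We work in physical variables and conclude from the behaviour of the flux on the axis. The passage to five dimensions is due to Ni \cite{Ni}. The proof of Theorem~\ref{existence} is a long-wave perturbation argument of the kind used in \cite{FP,GNS}.
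\end{remark}

\section{Preliminaries}

We use cylindrical coordinates $(x,r,\theta)$ about the $x$-axis, normalise the density to be $1$ and fix $\sigma>0$.

\begin{definition}\label{def: jet}
Let $\Omega\subset\R^3$ be a rotationally symmetric domain which contains the axis, whose closure lies in some cylinder $\{r<L\}$, and whose boundary $\Sigma$ is a smooth connected surface. Let $\bu=ue_x+ve_r$ and $p$ be smooth and axisymmetric on $\overline\Omega$, with $\bu$ bounded. We call $(\Omega,\bu,p)$ a jet if
\[(\bu\cdot\nabla)\bu+\nabla p=0,\qquad \nabla\cdot\bu=0\qquad\text{in }\Omega,\]
the field $\bu$ is tangent to $\Sigma$, and $p=\sigma H$ on $\Sigma$. Here $H$ is the sum of the principal curvatures, positive on a cylinder. The cylindrical jet with radius $R$ and profile $U$ is $(\{r<R\},\,U(r)e_x,\,\sigma/R)$, where $U$ is smooth and even.
\end{definition}

Let $D$ be the region corresponding to $\Omega$ in the half-plane $\{(x,r):r>0\}$. It is simply connected, and is bounded by the axis and by a properly embedded curve running from $x=-\infty$ to $x=+\infty$, which we also call $\Sigma$. We write $(\cos\vartheta,\sin\vartheta)$ for the unit tangent of this curve. With primes denoting arclength derivatives, $H=r^{-1}\cos\vartheta-\vartheta'$, and so $Hrr'=(r\cos\vartheta)'$.

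Conservation of mass and of axial momentum say that the forms
\begin{equation}\label{forms}
d\psi=r(u\,dr-v\,dx),\qquad dF=pr\,dr+u\,d\psi
\end{equation}
are closed. We choose their primitives $\psi$ and $F$ to vanish on the axis. Along $\Sigma$ we have $d\psi=0$ and $dF=\sigma\,d(r\cos\vartheta)$. Hence
\[m:=\psi|_\Sigma,\qquad S:=(F-\sigma r\cos\vartheta)|_\Sigma\]
are constants. Up to a factor $2\pi$ they are the mass flux and the flow force. Integrating $\psi_r=ru$ inwards from any point of $D$ until we meet $\partial D$, we see that $\psi$ is bounded. In terms of the Bernoulli function $E:=p+\frac12|\bu|^2$, the momentum equations are equivalent to
\begin{equation}\label{Bernoulli}
dE=\frac{u_r-v_x}{r}\,d\psi.
\end{equation}

We write $\Delta^*:=\partial_x^2+\partial_r^2-r^{-1}\partial_r$. If a function $W(x,r)$ is regarded as a function of $(x,y)\in\R\times\R^4$ with $r=|y|$, then
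\begin{equation}\label{five}
\Delta^*(r^2W)=r^2\Delta W,
\end{equation}
where $\Delta$ always denotes the Laplacian of $\R^5$.

The next lemma contains the main computation.

\begin{lemma}\label{lem: flux}
Suppose that a jet satisfies
\begin{equation}\label{head}
E=\frac\sigma R+\frac12V(\psi)^2
\end{equation}
for some $R>0$ and some smooth $V:\R\to\R$. Set $a:=u-V(\psi)$ and
\[S_0:=\int_0^mV(t)\,dt-\frac{\sigma R}2,\qquad \Phi:=F-\frac{\sigma r^2}{2R}-\int_0^\psi V(t)\,dt.\]
Then $\Phi$ vanishes on the axis and, with $K:=2\sup_D|V'(\psi)|$,
\begin{align}
&\Phi_x=-rav,\qquad \Phi_r=\tfrac r2(a^2-v^2) &&\text{in }D,\label{gradient}\\
&\Delta^*\Phi\geq-Kr|\nabla\Phi| &&\text{in }D,\label{subsolution}\\
&\Phi=S-S_0-\frac{\sigma}{2R}(r-R)^2-\sigma r(1-\cos\vartheta) &&\text{on }\Sigma.\label{boundary}
\end{align}
\end{lemma}
\begin{proof}
We have $d\Phi=(p-\sigma/R)\,r\,dr+a\,d\psi$ and $p-\sigma/R=\frac12(V^2-u^2-v^2)$, which gives \eqref{gradient}. In particular $|\nabla\Phi|=\frac r2(a^2+v^2)$. To get \eqref{boundary}, insert $F=S+\sigma r\cos\vartheta$ and $\psi=m$ into the definition of $\Phi$.

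Since $a_x=u_x+rV'v$, $a_r=u_r-rV'u$ and $u_x+v_r=-v/r$, differentiating \eqref{gradient} yields
\begin{align*}
\Delta^*\Phi&=r(-a_xv-av_x+aa_r-vv_r)\\
&=v^2+ra(u_r-v_x)-r^2V'(v^2+au).
\end{align*}
On the closure of $\{\bu\neq0\}$, \eqref{Bernoulli} and \eqref{head} give $u_r-v_x=rVV'$. There we obtain
\begin{equation}\label{identity}
\Delta^*\Phi=v^2-r^2V'(\psi)(a^2+v^2),
\end{equation}
which implies \eqref{subsolution}. On the rest of $D$ we have $v=0$ and $a$ is locally constant, so $\Delta^*\Phi=0$.
\end{proof}

Because $D$ is unbounded and $\Delta^*$ is singular on the axis, we record the form of the maximum principle that we need.

\begin{lemma}\label{lem: max}
Let $G\subset\R\times(0,L)$ be open. Suppose that $\Phi\in C^2(G)\cap C(\overline G)$ satisfies $\Phi_r\leq Cr$ and $\Delta^*\Phi\geq-Kr|\nabla\Phi|$ in $G$, for constants $C,K\geq0$. If $\Phi\leq0$ on $\partial G$, then $\Phi\leq0$ in $G$.
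\end{lemma}
\begin{proof}
Integrating inwards until we meet $\partial G$ gives $\Phi\leq Cr^2/2$. Let $\lambda:=K+1$ and
\[b:=\cosh(\mu x)\big(1-e^{-\lambda r^2/2}\big).\]
Using $1-e^{-\lambda r^2/2}\leq\lambda r^2/2$ we find
\[\Delta^*b+Kr|\nabla b|\leq\lambda r^2\cosh(\mu x)\Big(\frac{\mu^2+KL\mu}{2}-e^{-\lambda L^2/2}\Big),\]
and we fix $\mu>0$ so small that the right-hand side is negative in $G$.

Let $\tau>0$. The function $\Phi-\tau b$ is nonpositive on $\partial G$. It is also nonpositive for large $|x|$, because $1-e^{-\lambda r^2/2}$ is at least a positive multiple of $r^2$ on $(0,L)$. If it were positive somewhere, it would therefore attain its maximum in $G$. At that point $\nabla\Phi=\tau\nabla b$ and $\Delta^*\Phi\leq\tau\Delta^*b<-Kr|\nabla\Phi|$, a contradiction. Now let $\tau\to0$.
\end{proof}

It remains to specify the behaviour at infinity.

\begin{definition}\label{def: asymptotic}
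A jet is asymptotic, as $x\to-\infty$, to the cylindrical jet with radius $R$ and profile $U$ if for some $x_0$ we have $\Omega\cap\{x<x_0\}=\{x<x_0,\ r<h(x)\}$, and
\[h\to R,\qquad h'\to0,\qquad \bu-U(r)e_x\to0,\qquad p\to\sigma/R\]
as $x\to-\infty$, uniformly on cross-sections. The end $x\to+\infty$ is treated in the same way. A solitary wave is a non-cylindrical jet which is asymptotic to the same cylindrical jet at both ends.
\end{definition}

\section{Proof of Theorem~\ref{rigidity}}

We show that a cylinder has strictly smaller flow force than every other jet with the same mass flux and Bernoulli function. Since all three are inherited from an asymptotic end, the theorem will follow.

We begin with the inequality, which assumes \eqref{head} but nothing about the ends.

\begin{proposition}\label{prop: flow force}
Every jet satisfying \eqref{head} has
\[S\geq\int_0^mV(t)\,dt-\frac{\sigma R}{2}.\]
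If equality holds, then the jet is cylindrical with radius $R$, and $\bu=V(\psi)e_x$.
\end{proposition}
\begin{proof}
Suppose that $S\leq S_0$. By \eqref{boundary} we have $\Phi\leq0$ on $\partial D$. Since $a$ and $v$ are bounded, Lemmas~\ref{lem: flux} and~\ref{lem: max} give $\Phi\leq0$ in $D$.

Let $W:=\Phi/r^2$. Near the axis $a^2-v^2$ is a smooth even function of $r$, and by \eqref{gradient}
\[W(x,r)=\frac12\int_0^1(a^2-v^2)(x,tr)\,t\,dt.\]
Thus $W$ is smooth on the connected open subset of $\R^5$ obtained by rotating $D$ and adding the axis. As $v=0$ on the axis,
\[W(x,0)=\tfrac14a(x,0)^2\geq0.\]
But $W\leq0$, so $W$ attains the maximum value $0$ at interior points. From \eqref{five}, \eqref{subsolution} and $|\nabla\Phi|\leq r^2|\nabla W|-2rW$ we get
\[\Delta W+KL|\nabla W|-2KW\geq0.\]
This is a linear differential inequality with bounded coefficients, and the strong maximum principle yields $W\equiv0$.

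Now \eqref{gradient} shows that $a=v=0$, so $\psi$ and $u$ depend only on $r$ and $p=\sigma/R$. In \eqref{boundary} the three terms $S-S_0$, $-\frac{\sigma}{2R}(r-R)^2$ and $-\sigma r(1-\cos\vartheta)$ are nonpositive and sum to zero. Hence $S=S_0$ and $r=R$ on $\Sigma$.
\end{proof}

To verify \eqref{head} we must know that every streamline comes from the asymptotic end. This is where the lower bound on the speed is used.

\begin{lemma}\label{lem: streamlines}
Suppose that a jet has $m>0$ and $\inf|\bu|>0$. Then $0<\psi<m$ in $D$, and each level set $\{\psi=t\}$ with $0<t<m$ is a connected smooth curve.
\end{lemma}
\begin{proof}
On the radial segment from a point of the axis to the first point of $\Sigma$ we have $|\psi|\leq Cr^2$. Since $\psi=m$ at the end of the segment, $r\geq r_0:=\sqrt{m/C}$ on all of $\Sigma$, and $|\psi|\leq Cr^2$ wherever $r<r_0$. Consequently $r$ is bounded below on $\{|\psi|\geq\tau\}$ for each $\tau>0$. As $|\nabla\psi|=r|\bu|$, the field $Z:=\nabla\psi/|\nabla\psi|^2$ is smooth in $D$ and bounded on each of these sets.

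Along an integral curve of $Z$ the function $\psi$ grows at unit rate. Recalling that $\psi\in\{0,m\}$ on $\partial D$, we see that such a curve can be continued in $D$ for as long as $\psi$ does not approach $0$ or $m$. If $\psi\geq m$ at some point of $D$, the forward curve from that point exists for all time, contradicting the boundedness of $\psi$. If $\psi\leq0$ at some point of $D$, the backward curve gives the same contradiction. So $0<\psi<m$, and $\psi$ takes every value in $(0,m)$ on each integral curve. Flowing along $Z$ therefore maps the connected set $D$ continuously onto $\{\psi=t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
We may assume that the asymptotic end is $x\to-\infty$. Since $\inf|\bu|>0$, the profile $U$ has no zeros in $[0,R]$, and after replacing $\bu$ by $-\bu$ if necessary we have $U>0$ there. Let $\Psi(r):=\int_0^rU(t)\,t\,dt$. Both $U$ and $\Psi$ are smooth functions of $s=r^2/2$, and $d\Psi/ds=U>0$. Hence there is a smooth $V:\R\to\R$ with $U=V(\Psi)$ on $[0,R]$.

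Evaluating $m$ and $S$ on cross-sections and letting $x\to-\infty$, we find $m=\Psi(R)>0$ and
\[S=\int_0^R\Big(\frac\sigma R+U^2\Big)r\,dr-\sigma R=\int_0^mV(t)\,dt-\frac{\sigma R}2.\]

Let $0<t<m$. By Lemma~\ref{lem: streamlines} and \eqref{Bernoulli}, $E$ is constant on $\{\psi=t\}$. This curve meets every cross-section with $x<x_0$, at a radius which tends to $\Psi^{-1}(t)$ as $x\to-\infty$. The constant is therefore $\sigma/R+\frac12V(t)^2$, and \eqref{head} holds throughout $D$. We are in the equality case of Proposition~\ref{prop: flow force}, so the jet is cylindrical and coincides with its limit.
\end{proof}

\section{Proof of Theorem~\ref{existence}}

We reduce the problem to one equation for $\eta$ and solve it near a Korteweg--de Vries soliton. Throughout this section $c$ is close to $c_0$, and $C$ denotes constants which are independent of $c$.

Put $m:=\int_0^1U r\,dr=c/2-\gamma/8$, and for $h>0$ define
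\[g(h):=\frac m{h^2}-\frac{\gamma h^2}8,\qquad q(h):=\frac{2m}{h^2}+\frac{\gamma h^2}4,\qquad B(h):=\frac12q(h)^2+\frac\sigma h.\]
Then $g'(1)=-c$, $q(1)=c$, $q'(1)=\gamma-2c$ and $q''(1)=6c-\gamma$. We set
\begin{equation}\label{constants}
\eps^2:=B'(1)=\gamma c-2c^2-\sigma,\qquad \beta:=\tfrac12B''(1),\qquad \delta:=\sigma-\tfrac14c^2.
\end{equation}
The number $c_0$ is the smaller of two positive roots of $\gamma c-2c^2-\sigma$, whose product is $\sigma/2$. So $\eps$ is real and small for $c$ slightly larger than $c_0$, and $c_0^2<\sigma/2$. At $c=c_0$ we thus have $\delta>0$, and also $2\beta=\sigma^2/c_0^2+4c_0^2+\sigma>0$.

Let $\eta$ be small in $H^3(\R)$ and $h:=1+\eta$. Given $f\in H^1(\R)$, solve
\begin{equation}\label{Dirichlet}
\Delta\chi=-f(x)\quad\text{in }\{|y|<h(x)\}\subset\R^5,\qquad \chi=0\quad\text{on }\{|y|=h(x)\},
\end{equation}
and let $\mathcal T(\eta)f$ be the boundary value of $h\chi_r$. To see that this is well defined, substitute $y=hz$ with $z$ in the unit ball $\mathbb B\subset\R^4$. The Laplacian becomes
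\[\Big(\partial_x-\frac{h'}h\,z\cdot\nabla_z\Big)^2+\frac1{h^2}\Delta_z:\ (H^3\cap H^1_0)(\R\times\mathbb B)\to H^1(\R\times\mathbb B).\]
This operator depends smoothly on $\eta\in H^3$, since $H^1(\R)$ acts on $H^1(\R\times\mathbb B)$ by multiplication, and it is an isomorphism for $\eta=0$. Hence $\chi$ exists and is unique, and so is radial in $y$. By the trace theorem $\mathcal T(\eta)$ is a bounded operator on $H^1(\R)$ which depends smoothly on $\eta$.

Now take $f=\partial_x^2\,g(h)$ in \eqref{Dirichlet} and define
\[\psi:=r^2\Big(\frac{\gamma r^2}8+g(h(x))+\chi\Big),\qquad p:=B(1)+\gamma(\psi-m)-\frac12|\bu|^2,\]
with $\bu$ obtained from $\psi$ by \eqref{forms}. By \eqref{five} we have $u_r-v_x=r^{-1}\Delta^*\psi=\gamma r$, so \eqref{Bernoulli} holds. On $r=h$ we have $\psi=m$, $u=q(h)+\mathcal T(\eta)f$ and $v=h'u$. The only remaining condition, $p=\sigma H$, is therefore
\begin{equation}\label{reduced}
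B(1+\eta)-B(1)+\mathcal G(\eta,\eta')=0,
\end{equation}
where
\begin{align*}
\mathcal G(\eta,\xi):={}&\frac{1+\xi^2}2\Big(q(h)+\mathcal T(\eta)\partial_x\big(g'(h)\xi\big)\Big)^2-\frac12q(h)^2\\
&+\frac\sigma h\Big(\frac1{\sqrt{1+\xi^2}}-1\Big)-\frac{\sigma\xi'}{(1+\xi^2)^{3/2}}.
\end{align*}
The map $\mathcal G$ is smooth from a neighbourhood of $0$ in $H^3\times H^2$ to $H^1$, and $\mathcal G(\eta,0)=0$.

For $\eta=0$ and $f=-c\zeta''$, the Fourier transform in $x$ of the solution to \eqref{Dirichlet} is $c\hat\zeta(k)\big(1-I_1(kr)/(rI_1(k))\big)$, where $I_j$ are the modified Bessel functions. So \eqref{reduced} takes the form
\begin{equation}\label{split}
\mathcal L\eta+\beta\eta^2+\mathcal N(\eta)=0,
\end{equation}
where $\mathcal L$ is the Fourier multiplier with symbol
\[\ell(k)=\eps^2+\sigma k^2-c^2\,\frac{kI_2(k)}{I_1(k)}.\]
The remainder $\mathcal N$ is the sum of the cubic Taylor remainder of $B$ and of $\mathcal G(\eta,\eta')-D_\xi\mathcal G(0,0)\eta'$. Since $\mathcal G(\eta,0)=0$, we have $D_\eta\mathcal G=O(\|\xi\|_{H^2})$. The mean value theorem then gives $\mathcal N(0)=0$ and
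\begin{equation}\label{Lipschitz}
\|\mathcal N(\eta_1)-\mathcal N(\eta_2)\|_{H^1}\leq C(A^2+A_1)\|\eta_1-\eta_2\|_{H^3}+CA\|\eta_1'-\eta_2'\|_{H^2},
\end{equation}
provided that $A:=\max_i\|\eta_i\|_{H^3}$ is small. Here $A_1:=\max_i\|\eta_i'\|_{H^2}$.

Comparing power series shows that $0\leq kI_2/I_1\leq k^2/4$ and that $kI_2/I_1=k^2/4+O(k^4)$. Thus the symbol $\ell_0=\eps^2+\delta k^2$ of $\mathcal L_0:=\eps^2-\delta\partial_x^2$ satisfies
\begin{equation}\label{symbols}
0\leq\ell-\ell_0\leq C\min(k^2,k^4).
\end{equation}
The model equation $\mathcal L_0\eta+\beta\eta^2=0$ has the solution
\[\eta_0:=-\frac{3\eps^2}{2\beta}\sech^2\Big(\frac{\eps x}{2\sqrt\delta}\Big).\]
We measure perturbations of it in the norm $\|\zeta\|_\eps:=\|\zeta\|_{L^2}+\eps^{-1}\|\zeta'\|_{H^2}$. From $\|\zeta\|_{L^\infty}^2\leq2\|\zeta\|_{L^2}\|\zeta'\|_{L^2}$ we obtain
\begin{equation}\label{product}
\|\zeta\|_{L^\infty}\leq C\eps^{1/2}\|\zeta\|_\eps,\qquad \|\zeta_1\zeta_2\|_{H^1}\leq C\eps^{1/2}\|\zeta_1\|_\eps\|\zeta_2\|_\eps.
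\end{equation}

\begin{lemma}\label{lem: inverse}
For small $\eps$ the operator $\mathcal M:=\mathcal L+2\beta\eta_0$ is an isomorphism from the even functions in $H^3$ to the even functions in $H^1$, and $\|\mathcal M^{-1}f\|_\eps\leq C\eps^{-2}\|f\|_{H^1}$.
\end{lemma}
\begin{proof}
In the variable $X=\eps x/\sqrt\delta$ we have
\[\mathcal L_0+2\beta\eta_0=\eps^2\big(1-\partial_X^2-3\sech^2(X/2)\big).\]
The operator in brackets is Fredholm of index zero from $H^2$ to $L^2$, and its kernel is spanned by the odd function $\eta_0'$. It is therefore invertible on even functions. So $I+2\beta\eta_0\mathcal L_0^{-1}$ has an inverse on even $L^2$ functions whose norm is independent of $\eps$.

By \eqref{symbols} we have $|\ell^{-1}-\ell_0^{-1}|\leq C$, while $|\eta_0|\leq C\eps^2$. Hence $I+2\beta\eta_0\mathcal L^{-1}=\mathcal M\mathcal L^{-1}$ also has a uniformly bounded inverse. Consequently $\mathcal M\zeta=f$ has a unique even solution in $H^2$, and $\|\mathcal L\zeta\|_{L^2}\leq C\|f\|_{L^2}$. Since $\ell\geq\ell_0$, this gives
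\[\eps^2\|\zeta\|_{L^2}+\eps\|\zeta'\|_{L^2}+\|\zeta''\|_{L^2}\leq C\|f\|_{L^2}.\]
Finally, $\mathcal L\zeta=f-2\beta\eta_0\zeta$ then has $H^1$ norm at most $C\|f\|_{H^1}$, so $\|\zeta'''\|_{L^2}\leq C\|f\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Equation \eqref{split} is invariant under $x\mapsto-x$. For $\eta=\eta_0+\zeta$ with $\zeta$ even, it reads
\[\zeta=\mathcal F(\zeta):=-\mathcal M^{-1}\big((\mathcal L-\mathcal L_0)\eta_0+\beta\zeta^2+\mathcal N(\eta_0+\zeta)\big).\]
We have $\|\eta_0\|_\eps\leq C\eps^{3/2}$. On a ball $\|\eta\|_\eps\leq C\eps^{3/2}$ we may take $A\leq C\eps^{3/2}$ and $A_1\leq C\eps^{5/2}$ in \eqref{Lipschitz}. There $\mathcal N$ has Lipschitz constant $C\eps^{5/2}$ from $\|\cdot\|_\eps$ to $H^1$, and in particular $\|\mathcal N(\eta_0)\|_{H^1}\leq C\eps^4$. By \eqref{symbols}, $\|(\mathcal L-\mathcal L_0)\eta_0\|_{H^1}\leq C\eps^{11/2}$. Lemma~\ref{lem: inverse} now gives
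\[\|\mathcal F(0)\|_\eps\leq C_1\eps^2\]
with $C_1$ independent of $\eps$. Together with \eqref{product}, it also shows that $\mathcal F$ has Lipschitz constant $C\eps^{1/2}$ on the ball $\|\zeta\|_\eps\leq2C_1\eps^2$. For small $\eps$ it is a contraction of this ball. Its fixed point satisfies $\|\zeta\|_{L^\infty}\leq C\eps^{5/2}$, which is the stated expansion and shows that $\eta\not\equiv0$.

It remains to check regularity and the behaviour at infinity. As $\eta\in H^3\subset C^{2,1/2}$, Schauder estimates for \eqref{Dirichlet} bound $\chi$ in $C^{2,1/2}$ up to the boundary. Solving \eqref{reduced} for $\eta''$ then gives $\eta\in C^{3,1/2}$, and by iteration $\eta$ and $\chi$ are smooth. Being radial in $y$, $\chi$ is a smooth function of $(x,r^2)$, so $\bu$ and $p$ are smooth across the axis. Since $\eta$ and $\chi$ lie in $H^3$ and are bounded in $C^{2,1/2}$, they tend to zero together with their first derivatives as $|x|\to\infty$. Hence $u\to\gamma r^2/2+2g(1)=U(r)$, $v\to0$ and $p\to\sigma$ at both ends.
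\end{proof}

\section{Proof of Theorem~\ref{hollow}}

The fluid now lies outside the surface, so the axis is no longer available. Instead we compare two rates of decay for $\Phi$ as $r\to\infty$.

\begin{definition}\label{def: hollow}
Let $\Sigma$ be generated by a smooth properly embedded curve in $\R\times(0,L)$ running from $x=-\infty$ to $x=+\infty$, and let $\Omega$ be the side of $\Sigma$ not containing the axis. A hollow vortex is a steady irrotational axisymmetric Euler flow
\[\bu=ue_x+ve_r+\frac\Gamma re_\theta,\qquad \Gamma\in\R\setminus\{0\},\]
smooth on $\overline\Omega$, such that $\bu$ is tangent to $\Sigma$ and $p=0$ on $\Sigma$. We require $(u,v)$ to be bounded and to converge to a constant $(c,0)$ as $r\to\infty$, uniformly in $x$.

It is asymptotic to a cylinder as $x\to-\infty$ if, for $x<x_0$, the fluid region is $\{r>h(x)\}$, and $h\to R>0$ and $(u,v)\to(c,0)$ uniformly as $x\to-\infty$. Kelvin's vortex is the flow with $\Omega=\{r>R\}$ and $(u,v)\equiv(c,0)$.
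\end{definition}

\begin{proof}[Proof of Theorem~\ref{hollow}]
We may assume that the asymptotic end is $x\to-\infty$. Let $D$ be the meridian section of $\Omega$ and put $a:=u-c$. The Bernoulli function is constant, and evaluating it along the asymptotic end of $\Sigma$ gives
\[p-p_0(r)=\frac12(c^2-u^2-v^2),\qquad p_0(r):=\frac{\Gamma^2}2\Big(\frac1{R^2}-\frac1{r^2}\Big).\]
The swirl does not enter the conservation laws \eqref{forms}, so we can define $\psi$ as before and $\Phi$ by $d\Phi=(p-p_0)\,r\,dr+a\,d\psi$, each up to a constant. The computation in Lemma~\ref{lem: flux} with $V\equiv c$ gives \eqref{gradient} and $\Delta^*\Phi=v^2\geq0$. On $\Sigma$ we have $d\Phi=-p_0\,r\,dr$, so
\begin{equation}\label{hollow boundary}
\Phi=\Phi_0-P(r)\quad\text{on }\Sigma,\qquad P(r):=\int_R^rp_0(t)\,t\,dt,
\end{equation}
for a constant $\Phi_0$. Note that $P\geq0$, with equality only at $r=R$.

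We first estimate $\Phi$ for large $r$. The function $\tilde\psi:=\psi-cr^2/2$ satisfies $\Delta^*\tilde\psi=0$ and $\tilde\psi_r=ra$. Since $\psi$ is constant on $\Sigma$, we have $|\tilde\psi|\leq C$ on $r=L$, and $\tilde\psi=o(r^2)$ uniformly as $r\to\infty$. Given $\tau>0$, apply Lemma~\ref{lem: max} to $\pm\tilde\psi-C-\tau r^2$ on strips $\{L<r<L'\}$ with $L'$ large. Letting $\tau\to0$, we conclude that $|\tilde\psi|\leq C$ for $r\geq L$.

By \eqref{five}, $w:=\tilde\psi/r^2$ is harmonic in $\R^5$ for $r>L$, and $w=O(r^{-2})$. The interior gradient estimate gives $|\nabla w|=O(r^{-3})$, so $a=2w+rw_r$ and $v=-rw_x$ are $O(r^{-2})$. Hence $|\nabla\Phi|=O(r^{-3})$, and we can normalise $\Phi$ so that
\begin{equation}\label{decay}
\Phi=O(r^{-2})\qquad\text{as }r\to\infty,\text{ uniformly in }x.
\end{equation}
For $x<x_0$ we then have $\Phi(x,h(x))=-\frac12\int_{h(x)}^\infty(a^2-v^2)\,r\,dr$, which tends to zero as $x\to-\infty$ by dominated convergence. Thus $\Phi_0=0$ and $\Phi\leq0$ on $\Sigma$. Applying Lemma~\ref{lem: max} to $\Phi-C(L')^{-2}$ on $D\cap\{r<L'\}$ and letting $L'\to\infty$, we obtain $\Phi\leq0$ in $D$.

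The function $W:=\Phi/r^2$ is therefore nonpositive and subharmonic on a connected open subset of $\R^5$. So either $W\equiv0$ or $W<0$ everywhere. Suppose that $W<0$, and set
\[\rho:=\sqrt{x^2+r^2},\qquad b:=\rho^{-7/2}\Big(1-\frac Lr\Big).\]
In $\R^5$ we compute
\[\Delta b=\rho^{-11/2}\Big(\frac74\Big(1-\frac Lr\Big)+\frac{L\rho^2}{r^3}-\frac{7L}r\Big).\]
This is nonnegative on $G:=\{r>L,\ \rho>14L\}$. Indeed, the first term in the bracket dominates the last when $r\geq5L$, and otherwise $\rho^2>7r^2$, so that the second term does.

Now $b$ vanishes on $r=L$ and tends to zero at infinity, and the rest of $\partial G$ is a compact set on which $W<0$. By the maximum principle, $W+\tau b\leq0$ in $G$ for some $\tau>0$. Hence $\Phi(0,r)\leq-\frac\tau2r^{-3/2}$ for large $r$, contradicting \eqref{decay}.

It follows that $\Phi\equiv0$. Then \eqref{gradient} gives $(u,v)\equiv(c,0)$, and \eqref{hollow boundary} gives $r=R$ on $\Sigma$.
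\end{proof}

\end{document}
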